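\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sff}{\mathrm{II}}

\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Norms of exterior products and Yang's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We show that powers of the symplectic form maximize the norm of the
product of an $a$-form and a $b$-form on $\C^{a+b+c}$, as Yang
conjectured, when $a$, $b$, $c$ are even and $b$, $c\geq10^8a^5$.
For all even $a$, $b$, $c$ they do so up to a factor $2\sqrt a$ in the
squared norm. The multiplication of the even exterior algebra of
$\C^{2n}$ has norm exactly $(4/3)^{n/2}$.
\end{abstract}

\maketitle

Let $\Lambda$ be the exterior algebra of $\C^d$, with the Hermitian
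product that makes the monomials in the standard basis
$e_1,\ldots,e_d$ orthonormal. We call its elements forms. The inequality
$\|\xi\wedge\eta\|\leq\|\xi\|\,\|\eta\|$ holds if one of the factors
is decomposable, but it fails in general, and one is left with a basic
question of multilinear algebra:
\begin{quote}
\emph{How large can the exterior product of two unit forms be?}
\end{quote}
For nonnegative integers $a$, $b$, $c$ with sum $d$, put
\[ W(a,b,c)=\max\{\,\|\xi\wedge\eta\|^2\;|\;
\xi\in\Lambda^a,\ \eta\in\Lambda^b,\ \|\xi\|=\|\eta\|=1\,\}. \]
This function is symmetric in its three arguments. It is also the
largest possible eigenvalue of the $a$-particle reduced density matrix,
normalized to have trace $\binom{a+b}a$, of $a+b$ fermions in $d$ states.

If $a=2p$, $b$ and $c$ are even, the normalized powers of
$\omega=e_1\wedge e_2+\cdots+e_{d-1}\wedge e_d$ give the value
\[ Y_p(b,c)=\prod_{i=1}^p\frac{(2i+b)(2i+c)}{2i\,(2i+b+c)}, \]
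which tends to $\binom{p+b/2}p$ as $c\to\infty$. The expectation that
\begin{equation}\label{conj}
W(2p,b,c)=Y_p(b,c)\qquad\mbox{for even $b$ and $c$}
\end{equation}
goes back to Yang's work on superconductivity~\cite{Y1,Y2}, and we refer
to it as \emph{Yang's conjecture}. The same extremal problem was raised
in geometric analysis by Iwaniec, Kauhanen, Kravetz and
Scott~\cite{IKKS}; see also~\cite{CLR,Re}. Yang solved the case
$a=2$~\cite{Y1} (see also~\cite{Sa}), and the case $a=3$ is the subject
of~\cite{Y2}. For general~$a$, the upper bounds known to us are the
elementary $W\leq\binom{a+b}a$~\cite[1.7.5]{Fe} and the estimate
$W\leq C_a(a+b)^{\lfloor a/2\rfloor}$, with a non-sharp constant, of
Yang and Bell~\cite{Y1,Be}. Christiansen~\cite{Ch} and
Visconti~\cite{Vi} have obtained Hilbert--Schmidt estimates of the
correct order, also with non-sharp constants.

The problem has a geometric side. Gorodski and Saturnino~\cite{GS}
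bounded the focal radius of the orbit of a highest weight vector from
below, independently of the dimension. They wrote the second fundamental
form in terms of products of root vectors, and estimated these by
commutation relations. In the half-spin representation on the space
$\Lambda^+$ of even forms, the orbit passes through $1$ and their
formula reads $\sff(f,f')=f\wedge f'$ for $f$, $f'\in\Lambda^2$.
Their theorem thus contains a bound for $W(2,2,c)$ that is uniform
in~$c$. We bound $W$ in all degrees.

\begin{thm}
Let $a$, $b$, $c$ be positive integers, $d=a+b+c$ and
$p=\lfloor a/2\rfloor$.
\begin{enumerate}
\item[(a)] If $b$, $c\geq10^8a^5$, then $W(a,b,c)\leq Y_p(b,c)$.
Equality holds if in addition $b$ and $c$ are even.
\item[(b)] Without any restriction,
\[ W(a,b,c)^2\leq
\frac{(a+b)^{a+b}\,(b+c)^{b+c}\,(c+a)^{c+a}}{a^a\,b^b\,c^c\,d^d}. \]
If $a$, $b$, $c$ are even, then
$Y_p(b,c)\leq W(a,b,c)\leq2\sqrt a\,Y_p(b,c)$.
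\item[(c)] If $d$ is even, then
\[ \|\xi\wedge\eta\|\leq(4/3)^{d/4}\,\|\xi\|\,\|\eta\| \]
for all $\xi$, $\eta\in\Lambda^+$, homogeneous or not. Equality holds
for $\xi=\eta=\exp(\omega/\sqrt2)$.
\end{enumerate}
\end{thm}

Part~(a) proves~(\ref{conj}) for each order $a$ as soon as there are
enough particles and holes, which is the regime relevant to long-range
order. Since $W$ increases with~$c$, it also gives the sharp
dimension-independent bound $\binom{p+b/2}p$ for all large even~$b$.
We do not prove~(\ref{conj}) for the remaining triples. For these,
part~(b) leaves a gap of at most $2\sqrt a$, and it determines the
exponential growth rate of $W$ in every regime. For instance, it gives
$W(a,a,a)\leq(4/3)^{3a/2}<1.54^a$, where the elementary bound grows
like $4^a$. If $b$ or $c$ is odd, part~(a) determines $W$ up to a factor
$1+O(a/b+a/c)$.

Parts~(b) and~(c) come from a family of sharp weighted inequalities
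(Proposition~\ref{weighted}). We view a maximizer as the point of a
highest weight orbit nearest to a given point, and test the absence of
focal points on root vectors. The use of tensor products to reach
Gaussian extremals follows Lieb~\cite{Li}, and second variations along a
group action were applied to Wehrl-type inequalities in~\cite{NRT}.
For $d=2$, Proposition~\ref{weighted} is a known formula for three
qubits~\cite{TPT}. The passage to higher dimensions is not formal, as
maxima of this kind need not be multiplicative under orthogonal sums;
compare Z\"ust's answer to Federer's question on the comass~\cite{Zu}.
Part~(a) is proved independently, by induction on $a$. There we borrow
from Bell~\cite{Be} and Christiansen~\cite{Ch} the device of estimating
an odd form by its anticommutator.

The even step of that induction holds for all $b$ and $c$. The rest
of~(\ref{conj}) would therefore follow from a positive answer to this
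question:
\begin{quote}
\emph{Is $W(2p+1,b,c)=W(2p,b,c)$ for all even $b$ and $c$?}
\end{quote}

\section{Preliminaries}

\subsection{Geometric remarks}

Hermitian products are linear in the first argument. Let $\Phi\neq0$ be a
trilinear form on a product $V_1\times V_2\times V_3$ of
finite-dimensional Hermitian spaces, and let $F$ be the maximum of
$|\Phi|$ on triples of unit vectors. A \emph{maximizer} is a triple of
unit vectors with $\Phi(\xi_1,\xi_2,\xi_3)=F$.

The unit product vectors form the highest weight orbit of
$U(V_1)\times U(V_2)\times U(V_3)$ in $V_1\otimes V_2\otimes V_3$.
A maximizer is a point of this orbit nearest to the vector that
represents $\Phi$. The next lemma expresses that the minimizing geodesic
is normal to the orbit and has no focal point in its interior. We write
$\Phi[X_i]$ and $\Phi[X_i,X'_j]$ for the value of $\Phi$ on the
maximizer with the indicated entries replaced.

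\begin{lem}\label{focal}
Let $(\xi_1,\xi_2,\xi_3)$ be a maximizer.
\begin{enumerate}
\item[(a)] $\Phi[X_i]=F\langle X_i,\xi_i\rangle$ for all $X_i\in V_i$.
\item[(b)] For all $X$, $X'\in\xi_1^\perp\oplus\xi_2^\perp\oplus\xi_3^\perp$,
\[ \Bigl|\sum_{i\neq j}\Phi[X_i,X'_j]\Bigr|\leq F\,\|X\|\,\|X'\|. \]
\end{enumerate}
\end{lem}

\Pf The functional $X_i\mapsto\Phi[X_i]$ has norm at most $F$ and takes
the value $F$ at $\xi_i$, which gives~(a). Let $\mathcal B(X,X')$ be the
sum in~(b); it is a symmetric bilinear form. For $t\in\C$ we have
\[ \Re\,\Phi(\xi_1+tX_1,\xi_2+tX_2,\xi_3+tX_3)\leq
F\prod_i(1+|t|^2\|X_i\|^2)^{1/2}. \]
By~(a), the left side is
$F+\frac12\Re(t^2\mathcal B(X,X))+O(|t|^3)$. Letting $t\to0$ with a
suitable argument, we get $|\mathcal B(X,X)|\leq F\|X\|^2$.
Polarization yields $|\mathcal B(X,X')|\leq\frac F2(\|X\|^2+\|X'\|^2)$,
and~(b) follows by rescaling $X$ and $X'$. \EPf

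\subsection{Algebraic remarks}

We identify a form $\alpha$ with the operator $\psi\mapsto\alpha\wedge\psi$,
and write $\alpha^*$ for the adjoint operator. For
$J\subset\{1,\ldots,d\}$, let $e_J$ be the corresponding monomial and
$\partial_J=e_J^*$. The operator $N_i=e_i\partial_i$ is the orthogonal
projection onto the forms divisible by $e_i$, and $N=\sum_iN_i$ acts on
$\Lambda^k$ as multiplication by $k$. For $\alpha\in\Lambda^k$,
\begin{equation}\label{count}
\sum_{|J|=t}\|\partial_J\alpha\|^2=\binom kt\|\alpha\|^2.
\end{equation}
The following commutation relation, a form of Wick's theorem,
resembles~\cite[Lemma~1]{GS}.

\begin{lem}\label{wick}
If $\alpha$, $\beta\in\Lambda^k$, then, as operators,
\[ \alpha^*\beta=\sum_J(-1)^{k-|J|}(\partial_J\beta)(\partial_J\alpha)^*. \]
\end{lem}

\Pf Both sides are sesquilinear, so we may take $\alpha=e_K\wedge e_A$
and $\beta=e_K\wedge e_B$, with $K$, $A$, $B$ disjoint and $|A|=|B|=r$.
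The left side is then $(-1)^re_Be_A^*\prod_{i\in K}(1-N_i)$. On the
right, only the sets $J\subset K$ contribute, and for these
$(\partial_J\beta)(\partial_J\alpha)^*=e_Be_A^*\prod_{i\in K\setminus J}N_i$.
Expanding the first product gives the result. \EPf

\medskip

Let $\mathcal R$ be the set of forms $e_l\wedge e_m$ with $l<m$. These
are the root vectors that span the complex tangent directions to the
spinor orbit at $1$.

\begin{lem}\label{roots}
For every unit form $\xi$,
\begin{gather*}
\sum_{f\in\mathcal R}\|f^*\xi\|^2=\tfrac12\langle N(N-1)\xi,\xi\rangle,\qquad
\sum_{f\in\mathcal R}\|f\xi\|^2=\tfrac12\langle(d-N)(d-N-1)\xi,\xi\rangle,\\
\sum_{f\in\mathcal R}|\langle f\xi,\xi\rangle|^2\leq\tfrac12\langle N\xi,\xi\rangle.
\end{gather*}
\end{lem}

\Pf For $f=e_l\wedge e_m$ we have $ff^*=N_lN_m$ and
$f^*f=(1-N_l)(1-N_m)$, whence the two identities. For fixed $l$, the
functional $u\mapsto\langle u\wedge\xi,\partial_l\xi\rangle$ on $\C^d$
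has norm at most $\|\partial_l\xi\|$. Therefore
$\sum_m|\langle e_l\wedge e_m\wedge\xi,\xi\rangle|^2\leq\|\partial_l\xi\|^2$.
Summing over $l$ counts each $f$ twice. \EPf

\subsection{Powers of the symplectic form}\label{powers}

Define
\[ T(\xi_1,\xi_2,\xi_3)=
\langle\xi_1\wedge\xi_2\wedge\xi_3,\,e_1\wedge\cdots\wedge e_d\rangle. \]
By Hodge duality, $W(a,b,c)$ is the maximum of $|T|^2$ on unit forms of
degrees $a$, $b$, $c$, which explains the symmetry of $W$. Multiplying
one of the three forms by a new basis vector shows that $W$ is
nondecreasing in each argument. Clearly $W(0,b,c)=W(1,b,c)=1$, and
\begin{equation}\label{contraction}
\|\alpha^*\psi\|^2\leq W(k,n-k,d-n)\,\|\alpha\|^2\|\psi\|^2
\qquad(\alpha\in\Lambda^k,\ \psi\in\Lambda^n,\ k\leq n).
\end{equation}
If $d=2(p+q+r)$, then $\|\omega^k\|^2=k!^2\binom{p+q+r}k$. It follows
that
\begin{equation}\label{lower}
W(2p,2q,2r)\geq\frac{\|\omega^{p+q}\|^2}{\|\omega^p\|^2\|\omega^q\|^2}
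=\frac{(p+q)!\,(q+r)!\,(r+p)!}{p!\,q!\,r!\,(p+q+r)!}=Y_p(2q,2r).
\end{equation}

\section{The case of inhomogeneous forms}\label{inhomogeneous}

In this section $d$ is even. Let $\Sigma$ be the open simplex of triples
$v=(v_1,v_2,v_3)$ of positive numbers with sum $1$. For $v\in\Sigma$,
introduce the operators
\[ D_j=v_j^{N/4}(1-v_j)^{(N-d)/4} \]
and the trilinear form
\[ \Phi_v(\xi_1,\xi_2,\xi_3)=T(D_1\xi_1,D_2\xi_2,D_3\xi_3) \]
on $\Lambda^+\times\Lambda^+\times\Lambda^+$. Denote by $F_d(v)$ the
maximum of $|\Phi_v|$ on triples of unit even forms.

\begin{prop}\label{weighted}
We have $F_d(v)=1$ for every even $d$ and every $v\in\Sigma$.
\end{prop}

For $d=2$, the unit forms $\xi_j=\sqrt{1-v_j}+\sqrt{v_j}\,e_1\wedge e_2$
satisfy $D_j\xi_j=1+v_j\,e_1\wedge e_2$, so $F_2(v)\geq1$. Next,
take even forms $\xi_j$ on $\C^d$ and $\xi_j'$ on $\C^{d'}$. Since even
forms commute, the value of $\Phi_v$ on the products
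$\xi_j\wedge\xi'_j$ over $\C^d\oplus\C^{d'}$ is the product of the two
values. The norms multiply as well, so
\begin{equation}\label{super}
F_{d+d'}(v)\geq F_d(v)\,F_{d'}(v),\qquad F_d(v)\geq1.
\end{equation}
To obtain the upper bound, we show that $\log F_d$ varies over compact
subsets of $\Sigma$ by only $O(\sqrt d)$. We put
\[ u_j=\sqrt{v_j(1-v_j)},\qquad\gamma_j=\frac{1-2v_j}{v_j(1-v_j)},\qquad
M_j=N-dv_j. \]
As $T$ vanishes on homogeneous forms whose degrees do not add up to~$d$,
\begin{equation}\label{degrees}
\Phi_v(M_1\eta_1,\eta_2,\eta_3)+\Phi_v(\eta_1,M_2\eta_2,\eta_3)
+\Phi_v(\eta_1,\eta_2,M_3\eta_3)=0
\end{equation}
for all $\eta_j\in\Lambda^+$.

\subsection{Estimate on root vectors}

\begin{lem}\label{test}
Every maximizer $(\xi_1,\xi_2,\xi_3)$ of $\Phi_v$ satisfies
\[ \sum_j\gamma_j\|M_j\xi_j\|^2\leq2d\sum_j\frac1{v_j}. \]
\end{lem}

\Pf Write $\Phi=\Phi_v$ and $F=F_d(v)$, and fix $f\in\mathcal R$.
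We have $D_jf=u_jfD_j$, and $f$ is central in $\Lambda$. Hence applying
$u_j^{-1}f$ to the $j$th argument of $\Phi$ has the same effect for
$j=1$, $2$, $3$. Define
\[ X_j=\frac{v_j}{u_j}(f\xi_j)^\perp,\qquad
X'_j=\frac{1-v_j}{u_j}(f^*\xi_j)^\perp, \]
where $(\cdot)^\perp$ is the component orthogonal to $\xi_j$.
By Lemma~\ref{focal}(a) we have $\Phi[X'_j]=0$, and then, for $i\neq j$,
\[ \Phi[X_i,X'_j]=\frac{v_i}{u_i}\,\Phi[f\xi_i,X'_j]
=\frac{v_i}{u_j}\,\Phi[fX'_j]
=F\,\frac{v_i}{u_j}\,\langle X'_j,f^*\xi_j\rangle. \]
Since $\sum_{i\neq j}v_i=1-v_j$, the sum of these numbers over all
$i\neq j$ is $F\|X'\|^2$. Lemma~\ref{focal}(b) now gives
$\|X'\|\leq\|X\|$, so that
\[ \sum_j\frac{1-v_j}{v_j}
\bigl(\|f^*\xi_j\|^2-|\langle f\xi_j,\xi_j\rangle|^2\bigr)
\leq\sum_j\frac{v_j}{1-v_j}\,\|f\xi_j\|^2. \]
We sum over $f\in\mathcal R$ and apply Lemma~\ref{roots}, to get
\[ \sum_j\Bigl\langle\Bigl(\frac{1-v_j}{v_j}N^2-\frac{v_j}{1-v_j}(d-N)^2\Bigr)
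\xi_j,\xi_j\Bigr\rangle
\leq2\sum_j\frac{1-v_j}{v_j}\langle N\xi_j,\xi_j\rangle
\leq2d\sum_j\frac1{v_j}. \]
Substituting $N=dv_j+M_j$ shows that the operator on the left is
$2dM_j+\gamma_jM_j^2$. Finally,
$\sum_j\langle M_j\xi_j,\xi_j\rangle=0$ by~(\ref{degrees}) and
Lemma~\ref{focal}(a). \EPf

\subsection{Concentration of the degrees}

\begin{lem}\label{concentration}
For every compact set $S\subset\Sigma$ there is a constant $K$,
independent of~$d$, such that $\|M_j\xi_j\|\leq K\sqrt d$ for all $j$,
all $v\in S$ and all maximizers of $\Phi_v$.
\end{lem}

\Pf Put $x_j=\|M_j\xi_j\|$. We may assume that $v_3$ is the largest
coordinate of $v$. Then $v_1$, $v_2<\frac12$, so $\gamma_1$, $\gamma_2>0$.
Apply~(\ref{degrees}) to $(\xi_1,\xi_2,M_3\xi_3)$. The last term is
$F_d(v)x_3^2$ by Lemma~\ref{focal}(a), and the other two are at most
$F_d(v)x_1x_3$ and $F_d(v)x_2x_3$ in absolute value. Hence
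$x_3\leq x_1+x_2$, and
\begin{equation}\label{x3}
x_3^2\leq(\gamma_1^{-1}+\gamma_2^{-1})(\gamma_1x_1^2+\gamma_2x_2^2).
\end{equation}
Let $\theta=\max\{0,-\gamma_3\}\,(\gamma_1^{-1}+\gamma_2^{-1})$.
We claim that $\theta<1$, which is clear if $v_3\leq\frac12$.
If $v_3>\frac12$, put $\varphi(s)=s(1-s)/(1-2s)$. Then
\[ \theta=\frac{\varphi(v_1)+\varphi(v_2)}{\varphi(v_1+v_2)}<1, \]
because $\varphi(s)/s$ is strictly increasing on $(0,\frac12)$.
Lemma~\ref{test} and~(\ref{x3}) give
\[ (1-\theta)(\gamma_1x_1^2+\gamma_2x_2^2)\leq2d\sum_j\frac1{v_j}. \]
This bounds $x_1$, $x_2$ and thus $x_3$. All coefficients are continuous
on the compact set of $v\in S$ with largest coordinate $v_3$, so the
bound is uniform. \EPf

\subsection{Reduction to the boundary of the simplex}

We now prove Proposition~\ref{weighted}. Let $v(t)$, $0\leq t\leq1$, be a
segment in $\Sigma$. The function $F_d(v(t))$ is Lipschitz, being a norm
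of the smooth family $\Phi_{v(t)}$. Take a point $t_0$ where it is
differentiable, and a maximizer for $v(t_0)$. The function
$\Re\,\Phi_{v(t)}(\xi_1,\xi_2,\xi_3)$ touches $F_d(v(t))$ from below
at $t_0$, so the two have the same derivative there. Moreover
\[ \dot D_jD_j^{-1}=\frac{\dot v_j}4\Bigl(\frac N{v_j}+\frac{d-N}{1-v_j}\Bigr)
=\frac{\dot v_j}4\,(2d+\gamma_jM_j) \]
and $\sum_j\dot v_j=0$. By Lemma~\ref{focal}(a), at $t_0$ we have
\[ \frac{\mathrm d}{\mathrm dt}\log F_d(v(t))
=\frac14\sum_j\dot v_j\gamma_j\langle M_j\xi_j,\xi_j\rangle. \]
Integrating and using Lemma~\ref{concentration}, we find for any
$v$, $v'\in\Sigma$ a constant $K(v,v')$, independent of $d$, such that
\begin{equation}\label{variation}
\log F_d(v)\leq\log F_d(v')+K(v,v')\sqrt d.
\end{equation}

Near the boundary of $\Sigma$ a crude estimate suffices. Take
$v'=(1-2s,s,s)$ with $0<s<\frac12$, let $u'_j$ be the corresponding
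numbers, and put $R=\prod_j(1-v'_j)^{1/2}$. Since $u'_2=u'_3$,
\[ \Phi_{v'}(\xi_1,\xi_2,\xi_3)=
(u'_2/R)^{d/2}\;T\bigl((u'_1/u'_2)^{N/2}\xi_1,\xi_2,\xi_3\bigr). \]
Expand $\xi_1$ in monomials. We have $|T(e_J,\xi_2,\xi_3)|\leq1$ for unit
$\xi_2$, $\xi_3$, and $\sum_J(u_1'/u_2')^{|J|}=(1+u_1'/u_2')^d$.
The Cauchy--Schwarz inequality therefore gives
\[ F_d(v')\leq\Bigl(\frac{u'_1+u'_2}R\Bigr)^{d/2}. \]
Together with~(\ref{super}) and~(\ref{variation}), this yields, for
every positive integer $\ell$,
\[ \ell\log F_d(v)\leq\log F_{\ell d}(v)\leq
\frac{\ell d}2\log\frac{u'_1+u'_2}R+K(v,v')\sqrt{\ell d}. \]
Divide by $\ell$ and let $\ell\to\infty$. Then let $s\to\frac12$, so that
$u'_1\to0$, $u'_2\to\frac12$ and $R\to\frac12$. We obtain
$\log F_d(v)\leq0$, as required. \EPf

\section{Reduction to the case $a$ is odd}\label{reduction}

We return to homogeneous forms, with $d=a+b+c$ of either parity.

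\begin{prop}\label{even}
For all $a\geq1$ and $b$, $c\geq0$,
\[ W(a,b,c)\leq\frac{(a+b)(a+c)}{a\,(a+b+c)}\,W(a-1,b,c). \]
\end{prop}

\Pf Write $W=W(a,b,c)$, $W'=W(a-1,b,c)$ and $\lambda=W/W'-1\geq0$.
Let $(\xi,\eta,\zeta)$ be a maximizer of $T$ on
$\Lambda^a\times\Lambda^b\times\Lambda^c$, and put
\[ x_i=\|N_i\xi\|^2,\qquad y_i=\|N_i\eta\|^2,\qquad z_i=\|N_i\zeta\|^2. \]
These numbers add up over $i$ to $a$, $b$ and $c$, respectively.
Lemma~\ref{focal}(a) gives $T(N_i\xi,\eta,\zeta)=\sqrt W\,x_i$, and
likewise for $\eta$ and $\zeta$. On a triple of monomials, $T$ is nonzero
only if $e_i$ occurs in exactly one of them. It follows that
$x_i+y_i+z_i=1$, and that
\[ \sqrt W\,x_i=T\bigl(e_i\wedge\partial_i\xi,\,(1-N_i)\eta,\,(1-N_i)\zeta\bigr). \]
The forms $\partial_i\xi$, $(1-N_i)\eta$ and $(1-N_i)\zeta$ do not
involve $e_i$, so
\[ Wx_i^2\leq W'x_i(1-y_i)(1-z_i)=W'x_i(x_i+y_iz_i). \]
Thus $\lambda x_i\leq y_iz_i$. In particular $y_i$, $z_i\geq\lambda x_i$,
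and
\[ (y_i-\lambda x_i)(z_i-\lambda x_i)
=y_iz_i-\lambda x_i(1-x_i)+\lambda^2x_i^2\geq\lambda(1+\lambda)x_i^2. \]
Take square roots, sum over $i$ and use the Cauchy--Schwarz inequality.
The result is $(b-\lambda a)(c-\lambda a)\geq\lambda(1+\lambda)a^2$,
that is, $\lambda ad\leq bc$. Since $ad+bc=(a+b)(a+c)$, this is the
assertion. \EPf

\section{The case $a$ is odd}\label{odd}

Throughout this section $a=2p+1$ with $p\geq1$, and $b$, $c\geq10^8a^5$.
We assume that the inequality in part~(a) of the Theorem is known for
all smaller values of $a$. Put
\[ L=Y_p(b,c),\qquad h=\frac1b+\frac1c\leq\frac{10^{-9}}{p^5}. \]
Our aim is the following.

\begin{prop}\label{step}
Under these assumptions, $W(2p+1,b,c)\leq L$.
\end{prop}

We will see that a maximizing $(2p+1)$-form is almost divisible by a
vector, and then that the remainder can only decrease the product.

\subsection{Commutators}

Call a homogeneous form \emph{admissible} if its degree lies between
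$b-30000p^2$ and $b+2p$.

\begin{lem}\label{commutators}
Let $\psi$, $\phi$ be admissible unit forms, and put $\kappa=14p^3hL$.
\begin{enumerate}
\item[(a)] If $\alpha\in\Lambda^{2p-t}$ with $0\leq t\leq2p$, then
$\|\alpha^*\psi\|^2\leq1.001\,L\,(2ph)^{\lceil t/2\rceil}\|\alpha\|^2$.
\item[(b)] If $\alpha$, $\beta\in\Lambda^{2p}$, then
$|\langle[\alpha^*,\beta]\psi,\phi\rangle|\leq\kappa\,\|\alpha\|\,\|\beta\|$.
\item[(c)] If $\beta\in\Lambda^{2p+1}$, then
\[ \|\beta\psi\|^2+\|\beta^*\psi\|^2\leq
\sum_i\|(\partial_i\beta)^*\psi\|^2+0.01\,L\,\|\beta\|^2. \]
\end{enumerate}
\end{lem}

\Pf (a) Put $r=\lceil t/2\rceil$ and $c'=c+30003p^2$. If $\psi$ has
degree $n$, then $n-(2p-t)\leq b+2r$ and $d-n\leq c'$. By~(\ref{contraction}),
the monotonicity of $W$ and the inductive assumption,
\[ \|\alpha^*\psi\|^2\leq Y_{p-r}(b+2r,c')\,\|\alpha\|^2. \]
For $1\leq i\leq p$ and $b'\geq b$, the definition of $Y$ gives
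\[ \frac{Y_{i-1}(b'+2,c')}{Y_i(b',c')}
=\frac{2i\,(b'+c'+2)}{(b'+2)(2i+c')}\leq2ph. \]
We apply this $r$ times, and note that
$Y_p(b,c')\leq(c'/c)^pL\leq1.001\,L$.

(b) By Lemma~\ref{wick},
\[ \langle[\alpha^*,\beta]\psi,\phi\rangle=\sum_{J\neq\emptyset}(-1)^{|J|}
\langle(\partial_J\alpha)^*\psi,(\partial_J\beta)^*\phi\rangle. \]
Take $\alpha$ and $\beta$ of norm one. By~(a) and~(\ref{count}), the
absolute value of this sum is at most
\[ 1.001\,L\sum_{t\geq1}\binom{2p}t(2ph)^{\lceil t/2\rceil}
\leq1.001\,L\sum_{t\geq1}\frac{(8p^3h)^{\lceil t/2\rceil}}{t!}\leq\kappa. \]

(c) Since $\beta$ is odd, Lemma~\ref{wick} reads
\[ \|\beta\psi\|^2+\|\beta^*\psi\|^2
=\sum_{J\neq\emptyset}(-1)^{|J|-1}\|(\partial_J\beta)^*\psi\|^2. \]
Keep the terms with $|J|=1$ and drop those with $|J|$ even. For
$\|\beta\|=1$, the remaining terms add up to at most
\[ 1.001\,L\sum_{r\geq1}\binom{2p+1}{2r+1}(2ph)^r
\leq1.001\,L\,(2p+1)\sum_{r\geq1}\frac{(8p^3h)^r}{(2r+1)!}\leq5p^4hL, \]
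which is less than $0.01\,L$. \EPf

\subsection{Orthogonal families}

Adding up Lemma~\ref{commutators}(a) over an orthogonal family would
lose a factor equal to its total squared norm. Because the contractions
commute, and almost commute with their adjoints, this loss can be
avoided by passing to high powers.

\begin{lem}\label{family}
Let $\alpha_i\in\Lambda^{2p}$ be pairwise orthogonal, with
$\|\alpha_i\|\leq1$ and $\sum_i\|\alpha_i\|^2\leq6p$. If $\psi$ is a
homogeneous unit form of degree between $b-1$ and $b+2p$, then
\[ \sum_i\|\alpha_i^*\psi\|^2\leq1.01\,L. \]
\end{lem}

\Pf Put $m=6p$, $\ell=2000m$, $n_i=\|\alpha_i\|^2$ and $B_i=\alpha_i^*$.
The $B_i$ commute with each other. Define $\mu_0=1$ and
\[ \mu_k=\sum_{i_1,\ldots,i_k}\|B_{i_1}\cdots B_{i_k}\psi\|^2
\qquad(1\leq k\leq\ell). \]
All the forms that appear here are admissible. We need to bound $\mu_1$.

We first bound $\mu_\ell$ from above. Let $g_i$ be independent standard
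complex Gaussian variables, $B=\sum_ig_iB_i$ and $Z=\sum_in_i|g_i|^2$.
The formula for Gaussian moments and the commutativity of the $B_i$ give
$\E\|B^\ell\psi\|^2=\ell!\,\mu_\ell$. The operator $B$ is the contraction
by a $2p$-form of squared norm $Z$, so
$\|B^\ell\psi\|^2\leq(1.001\,LZ)^\ell$ by Lemma~\ref{commutators}(a).
For $0<s<1$,
\[ \frac{s^\ell\,\E Z^\ell}{\ell!}\leq\E\,e^{sZ}
=\prod_i(1-sn_i)^{-1}\leq(1-s)^{-m}, \]
where we used that $1-sn_i\geq(1-s)^{n_i}$ for $0\leq n_i\leq1$.
With $s=0.997$ we obtain
\begin{equation}\label{moment}
\mu_\ell^{1/\ell}\leq1.001\,L\,s^{-1}(1-s)^{-1/2000}\leq1.007\,L.
\end{equation}

Next we bound $\mu_\ell$ from below. Let $H=\sum_iB_i^*B_i$ and
$\phi=B_{i_1}\cdots B_{i_{k-1}}\psi$, where $1\leq k<\ell$. By
Lemma~\ref{commutators}(b),
\begin{align*}
\|H\phi\|^2&=\sum_{i,j}\|B_iB_j\phi\|^2
+\sum_{i,j}\langle[B_j,B_i^*]B_i\phi,B_j\phi\rangle\\
&\leq\sum_{i,j}\|B_iB_j\phi\|^2+\kappa\Bigl(\sum_i\sqrt{n_i}\,\|B_i\phi\|\Bigr)^2\\
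&\leq\sum_{i,j}\|B_iB_j\phi\|^2+m\kappa\sum_i\|B_i\phi\|^2.
\end{align*}
Sum over $i_1,\ldots,i_{k-1}$. As $\mu_k$ is the sum of the numbers
$\langle H\phi,\phi\rangle$, the Cauchy--Schwarz inequality gives
\[ \mu_k^2\leq\mu_{k-1}(\mu_{k+1}+m\kappa\,\mu_k). \]
If $\mu_1>\ell m\kappa$, it follows inductively that all $\mu_k$ are
positive and $\mu_{k+1}/\mu_k\geq\mu_1-km\kappa$, whence
$\mu_\ell\geq(\mu_1-\ell m\kappa)^\ell$. In either case, by~(\ref{moment}),
\[ \mu_1\leq1.007\,L+\ell m\kappa
=(1.007+1.008\cdot10^6p^5h)\,L\leq1.01\,L. \]
This proves the lemma. \EPf

\medskip

For any form $\beta$, we can diagonalize the Gram matrix of the
$\partial_i\beta$ by a unitary change of basis of $\C^d$. Such a change
affects neither the span of the $\partial_i\beta$ nor the sum
$\sum_i\|(\partial_i\beta)^*\psi\|^2$.

\begin{lem}\label{remainder}
Let $\beta\in\Lambda^{2p+1}$, and let $\hat\alpha\in\Lambda^{2p}$ be a
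unit form orthogonal to every $\partial_i\beta$. If $\psi$ is homogeneous
of degree between $b-1$ and $b+2p$, then
\[ \|\beta\psi\|^2+\|\beta^*\psi\|^2\leq
\|\beta\|^2\bigl(1.02\,L\,\|\psi\|^2-\|\hat\alpha^*\psi\|^2\bigr). \]
\end{lem}

\Pf We may assume that $\beta$ and $\psi$ have norm one and that the
$\partial_i\beta$ are pairwise orthogonal. These forms and $\hat\alpha$
have norm at most one, and their squared norms add up to $2p+2\leq6p$.
Apply Lemma~\ref{family} to them, and use Lemma~\ref{commutators}(c). \EPf

\subsection{Splitting off a vector}

We now prove Proposition~\ref{step}. Let $\xi\in\Lambda^{2p+1}$ and
$\eta\in\Lambda^b$ be unit forms with $\|\xi\wedge\eta\|^2\geq L$. We
must show that equality holds.

Choose the basis so that the $\partial_i\xi$ are pairwise orthogonal and
$\partial_1\xi$ is the longest. Put
$\nu=\max\{\|\partial_1\xi\|^2,\frac12\}$. Lemma~\ref{family} applies to
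the forms $\partial_i\xi/\sqrt\nu$, whose squared norms add up to at most
$4p+2\leq6p$. Together with Lemma~\ref{commutators}(c), it gives
$L\leq(1.01\,\nu+0.01)L$. Therefore $\|\partial_1\xi\|^2\geq0.98$.

Write
\[ \xi=e_1\wedge\alpha+\beta,\qquad\eta=\eta_0+e_1\wedge\eta_1, \]
where $\alpha$, $\beta$, $\eta_0$, $\eta_1$ do not involve $e_1$. Put
$x=\|\beta\|$ and $y=\|\eta_1\|$, so that $x^2\leq0.02$.
For $i\neq1$,
\[ \langle\partial_i\beta,\alpha\rangle
=\langle\partial_i\xi,\partial_1\xi\rangle=0, \]
and $\partial_1\beta=0$. Hence Lemma~\ref{remainder} applies to $\beta$ and
$\hat\alpha=\alpha/\|\alpha\|$. With $\phi=\alpha\wedge\eta_0$ we have
\begin{equation}\label{split}
\|\xi\wedge\eta\|^2=\|\beta\wedge\eta_0\|^2+\|\phi-\beta\wedge\eta_1\|^2.
\end{equation}
The forms $\alpha$ and $\eta_0$ live on a space of dimension $2p+b+c$.
By the inductive assumption, $P=\|\phi\|^2/L$ satisfies
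\begin{equation}\label{P}
P\leq(1-x^2)(1-y^2).
\end{equation}
Put $\delta=1.03-P$. We estimate the three terms of~(\ref{split}) that
contain $\beta$.

1.~By Lemma~\ref{commutators}(b),
$\|\hat\alpha^*\eta_0\|^2\geq\|\hat\alpha\wedge\eta_0\|^2-\kappa\geq(P-0.01)L$.
Lemma~\ref{remainder} then gives
\[ \|\beta\wedge\eta_0\|^2\leq x^2\delta L. \]

2.~We have
$\|\phi\|^2=\langle\alpha^*\phi,\eta_0\rangle\leq\|\hat\alpha^*\phi\|$,
so $\|\hat\alpha^*\phi\|^2\geq PL\|\phi\|^2$. By Lemma~\ref{remainder},
$\|\beta^*\phi\|^2\leq x^2\delta L\|\phi\|^2\leq x^2\delta L^2$, and hence
\[ |\langle\phi,\beta\wedge\eta_1\rangle|\leq xy\sqrt\delta\,L. \]

3.~Again by Lemma~\ref{remainder},
\[ \|\beta\wedge\eta_1\|^2\leq1.02\,x^2y^2L. \]

Inserting these estimates in~(\ref{split}), we arrive at
\begin{equation}\label{main}
1\leq\frac{\|\xi\wedge\eta\|^2}L\leq P+x^2\delta+2xy\sqrt\delta+1.02\,x^2y^2.
\end{equation}
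We use this twice. First, with $x^2\leq0.02$ and $y\leq1$, it gives
\[ \delta-0.03\leq0.02\,\delta+0.283\sqrt\delta+0.0204, \]
which forces $\delta<\frac14$. Second, with this bound, (\ref{P}) and
$xy\leq\frac12(x^2+y^2)$, it gives
\[ \frac{\|\xi\wedge\eta\|^2}L\leq1-\tfrac34x^2-y^2+xy+2.02\,x^2y^2
\leq1-\tfrac14x^2-0.45\,y^2\leq1. \]
This completes the proof of Proposition~\ref{step}. \EPf

\section{Conclusion}

It remains to collect the results.

For part~(a) we use induction on $a$, starting from
$W(0,b,c)=W(1,b,c)=1=Y_0(b,c)$. The step to an odd value is
Proposition~\ref{step}. The step to $a=2p$ is Proposition~\ref{even},
since the factor there equals $Y_p(b,c)/Y_{p-1}(b,c)$. For even $b$ and
$c$, equality follows from~(\ref{lower}) and the monotonicity of $W$.

For part~(b), write $(a_1,a_2,a_3)=(a,b,c)$. Multiplying each form of a
maximizer by its copy on a second $\C^d$ shows that
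$W(a,b,c)^2\leq W(2a,2b,2c)$. Apply Proposition~\ref{weighted} in
dimension $2d$, with $v_j=a_j/d$, to forms of degrees $2a_j$. It gives
\[ W(2a,2b,2c)\leq\prod_j\frac{(1-v_j)^{d-a_j}}{v_j^{a_j}}
=\frac1{d^d}\prod_j\frac{(d-a_j)^{d-a_j}}{a_j^{a_j}}, \]
which is the first assertion. Now let $(a,b,c)=(2p,2q,2r)$ and
$g(n)=n!\,e^n/n^n$. Dividing the bound just proved by the value
in~(\ref{lower}), we find
\[ \frac{W(a,b,c)}{Y_p(b,c)}\leq
g(p)\cdot\frac{g(q)}{g(p+q)}\cdot\frac{g(r)\,g(p+q+r)}{g(q+r)\,g(r+p)}. \]
The ratio $g(n+1)/g(n)=e\,(1+1/n)^{-n}$ exceeds $1$ and decreases
with~$n$. Thus $g$ is increasing and log-concave, and the last two
factors are at most $1$. By Stirling's bound,
$g(p)\leq e\sqrt p<2\sqrt a$. The lower bound is~(\ref{lower}).

For part~(c), take $v=(\frac13,\frac13,\frac13)$. Then
$\Phi_v=(3/4)^{d/4}\,T$, and $\|\xi\wedge\eta\|$ is the maximum of
$|T(\xi,\eta,\zeta)|$ over unit $\zeta\in\Lambda^+$. The inequality
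is therefore a case of Proposition~\ref{weighted}. For
$\xi=\exp(\omega/\sqrt2)$ we have $\|\xi\|^2=(3/2)^{d/2}$ and
$\|\xi\wedge\xi\|^2=3^{d/2}$, so equality holds. The Theorem is proved.

\end{document}
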